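\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Diffusion matrix of Lyapunov exponents]{The diffusion matrix of the Lyapunov exponents\\ of a weakly coupled ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuptsov and Politi \cite{KP} found numerically that in a chaotic chain of $N$ units the diffusion coefficient of a bulk Lyapunov exponent decays like $N^{-\gamma}$ with $\gamma\approx0.85$. Paz\'o, L\'opez and Politi \cite{PLP} asked whether $\gamma<1$ persists as $N\to\infty$, and whether this behavior is universal. We compute the whole diffusion matrix for a one-way coupled ring of random multipliers in the limit of weak coupling. Up to a scalar factor it does not depend on the law of the multipliers. Its eigenvalues are $1,1/3,\dots,1/(2N-1)$, and its eigenvectors are the discrete Chebyshev polynomials. The bulk exponents are logarithmically correlated, with diffusion coefficients of order $N^{-1}\log N$, so that $\gamma=1$ in this limit.
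\end{abstract}

\maketitle

\section{Introduction and main result}

\subsection{Fluctuations of Lyapunov exponents in extended systems}\label{sec:background}
Consider a chaotic system with $N$ degrees of freedom, and let $Y_{n,k}$ be the logarithm of its $k$-th expansion factor after time $n$. The ratio $Y_{n,k}/n$ converges to the $k$-th Lyapunov exponent. The Gaussian fluctuations around these limits are described by the \emph{diffusion matrix}
\[
D_{jk}=\lim_{n\to\infty}\frac1n\Cov(Y_{n,j},Y_{n,k}).
\]
Kuptsov and Politi \cite{KP} measured this matrix for chains of coupled maps. They found that $D_{11}$ is of order $N^{-1/2}$ and that the $k$-th largest eigenvalue of $D$ is roughly of order $1/k$. In the bulk of the spectrum, the off-diagonal entries and the diffusion coefficients of the gaps $Y_{n,k}-Y_{n,k+1}$ are of order $1/N$, as extensivity suggests. The diagonal entries in the bulk, however, decay like $N^{-\gamma}$ with $\gamma\approx0.85$.

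Paz\'o, L\'opez and Politi \cite{PLP} traced the behavior of $D_{11}$ to the Kardar--Parisi--Zhang (KPZ) equation, and measured $\gamma\approx0.865$ and $\gamma\approx0.897$ in the bulk of two models. In \cite[Section V]{PLP} they pose two open problems: whether $\gamma<1$ as $N\to\infty$, and whether the bulk fluctuations form a single universality class. They expect that $\gamma<1$, and ask for a minimal stochastic model or a result on random matrices that would decide the matter.

Exact results come from directed polymers on a cylinder, where $Y_{n,1}+\dots+Y_{n,k}$ corresponds to the free energy of $k$ non-crossing polymers. For $k=1$ the variance was found by Brunet and Derrida \cite{BD} with the replica method, after the analogous result for the exclusion process \cite{DEM}. Its order of magnitude was proved by Dunlap, Gu and Komorowski \cite{DGK}. De Luca and Le Doussal \cite{DLD} recently carried out the replica computation for $k=2$. For a positive density of polymers there are replica predictions \cite{EK} and simulations \cite{MSK}. These works treat one value of $k$ at a time. The diffusion coefficient of a single exponent is a mixed second difference of the covariances between different values of $k$, and cannot be read off from them.

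Here we determine every entry of $D$, for every $N$, in the weak coupling limit of a class of random linear systems that need not be exactly solvable. The answer is universal within the class. It has all the features observed in \cite{KP}, except that $N^{-1}\log N$ takes the place of the anomalous power.

\subsection{A ring of random multipliers}
Linearize the coupled map lattice $x_t(i)=\Phi(x_{t-1}(i))+\eps \Phi(x_{t-1}(i-1))$ on a ring of $N\ge2$ sites. As is customary \cite{CP,LPR}, replace the derivatives of $\Phi$ along the orbit by independent random multipliers $m_{t,i}$. The Jacobian at time $t$ becomes
\[
A_t=(\Id+\eps S)\diag(m_{t,1},\dots,m_{t,N}),\qquad 0<\eps\le e^{-1},
\]
where $S$ is the matrix of the cyclic shift $i\mapsto i+1$. From now on $Y_n=(Y_{n,1},\dots,Y_{n,N})$ is the vector of the logarithms of the singular values of $A_n\cdots A_1$, in decreasing order.

\begin{assumption}\label{ass}
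The $m_{t,i}$ are independent copies of a real random variable $m$ that has a bounded density, and $\E\,\bigl|\log|m|\bigr|^p<\infty$ for some $p>2$.
\end{assumption}

The multipliers may take both signs. We write $\sigma^2=\Var(\log|m|)$.

\subsection{Main result}
Let $\mathsf T$ be the symmetric tridiagonal $N\times N$ matrix defined by
\[
v^\top\mathsf Tv=\sum_{k=1}^{N-1}k(N-k)(v_{k+1}-v_k)^2 .
\]
The discrete Chebyshev polynomials are the orthogonal polynomials of the uniform measure on $[N]=\{1,\dots,N\}$. We also put
\begin{equation}\label{eq:alpha}
\alpha_r=4^{-r}\binom{2r}r\quad(r\ge0),\qquad
\omega_i=\frac{\alpha_{i-1}}{(2N-2i+1)\,\alpha_{N-i}}\quad(i\in[N]),
\end{equation}
and $\alpha_r=0$ for $r<0$.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass}, the limits $\lambda^\eps=\lim_n\E Y_n/n$ and $D^\eps=\lim_n\Cov(Y_n)/n$ exist, and $(Y_n-n\lambda^\eps)/\sqrt n\Rightarrow\mathcal N(0,D^\eps)$. Moreover,
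\[
\lim_{\eps\to0}D^\eps=\sigma^2D,\qquad\text{where}\quad D=(\Id+4\mathsf T)^{-1/2}.
\]
For $0\le r\le N-1$, the discrete Chebyshev polynomial of degree $r$ is an eigenvector of $D$ with eigenvalue $1/(2r+1)$. The entries of $D$ are
\begin{equation}\label{eq:D}
D_{jk}=\sum_{i=1}^{\min(j,k)}\alpha_{j-i}\,\alpha_{k-i}\,\omega_i .
\end{equation}
\end{theorem}

Central limit theorems of this kind at fixed $\eps$ are classical, see \cite{BQ}; the point is the value of the covariance. Summing the eigenvalues gives $\tr D=\frac12\log N+O(1)$. So the average diagonal entry exceeds a typical eigenvalue by a logarithmic factor. More precisely, we have the following.

\begin{corollary}\label{cor}
Fix $\eta\in(0,1/2)$ and let $N\to\infty$.
\begin{enumerate}[(i)]
\item Uniformly in $\eta N\le j\le k\le(1-\eta)N$,
\[
D_{jk}=\frac1{2\pi\sqrt{j(N-j)}}\,\log\frac N{k-j+1}+O\Bigl(\frac1N\Bigr).
\]
For $k=\lfloor N/2\rfloor$ we have $\pi ND_{kk}=\log(16N)+\gamma_E+o(1)$, where $\gamma_E$ is Euler's constant.
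\item If $j/N\to x$ and $k/N\to y$ with $0<x<y<1$, then
\[
ND_{jk}\to\frac1{2\pi}\int_0^x\frac{dz}{\sqrt{z(1-z)(x-z)(y-z)}} .
\]
\item If $k/N\to x\in(0,1)$, then
\[
N\,(D_{kk}-2D_{k,k+1}+D_{k+1,k+1})\to\frac2{\pi\sqrt{x(1-x)}} .
\]
\item For fixed $j$ and $k$, $\ \sqrt N\,D_{jk}\to\frac{\sqrt\pi}2\sum_{i\ge1}\alpha_{j-i}\alpha_{k-i}\alpha_{i-1}$.
\end{enumerate}
\end{corollary}

\begin{remark}
The chains of H\'enon maps in \cite{KP,PLP} have between $40$ and $320$ sites in the bulk measurements. The power law that matches $(\log(16N)+\gamma_E)/N$ at these two sizes has exponent $\gamma\approx0.88$, within the measured range. At the edge, part (iv) gives $(D_{11}+2D_{12}+D_{22})/D_{11}\to11/4$. This is the ratio of the two-polymer and one-polymer variances that the replica computation \cite{DLD} predicts for a wide cylinder.
\end{remark}

\begin{remark}
The limit $\eps\to0$ is taken before $N\to\infty$. We prove nothing about $N\to\infty$ at fixed $\eps$, about two-way coupling, or about deterministic maps. On the other hand, $D$ is exactly the diffusion matrix of an extended max-plus linear system with fixed parameters, namely Brownian last passage percolation on the ring; see Theorem \ref{thm:haar}.
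\end{remark}

\subsection{Organization of the paper}
Section \ref{sec:prelim} collects facts on almost additive processes, last passage percolation on the ring, and rectangular Young tableaux.

Theorem \ref{thm:main} is proved in Section \ref{sec:proof} in three steps. Section \ref{sec:weak} reduces the problem to the passage times of disjoint paths in a Brownian environment. That weak coupling acts on the scale $\log(1/\eps)$ goes back to Daido \cite{Daido}, and the polymer picture is used in \cite{CP,LPR}. Section \ref{sec:GK} is the main step. It shows that the covariance of the passage times of $j$ and $k$ paths is the expected trace norm of a $j\times k$ corner of a Haar unitary matrix. Section \ref{sec:spec} evaluates this expectation. Corollary \ref{cor} is proved in Appendix \ref{app}.

The second step uses the carriers of the randomized box-ball system, whose stationary laws were found by Kuniba, Lyu and Okado \cite{KLO}; see \cite{KMP} for correlations in the one-color system. We sum the time correlations of two carriers by running them in tandem, in the manner of the multiline processes of Ferrari and Martin \cite{FM}.

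\section{Preliminaries}\label{sec:prelim}
Outside the appendix $N$ is fixed. Constants $C$ depend only on $N$ and the law of $m$.

\subsection{Almost additive processes}
Let $Z(s,t)=z_{t-s}(\xi_{s+1},\dots,\xi_t)$, for integers $0\le s<t$, be square integrable random vectors built from an i.i.d.\ sequence $(\xi_u)$. We call $Z$ \emph{$K$-additive} if
\[
\|Z(0,t)-Z(0,s)-Z(s,t)\|_{2}\le K,\qquad 0<s<t.
\]
The next lemma is a quantitative form of a familiar argument; compare \cite{Ishitani}.

\begin{lemma}\label{lem:add}
If $Z$ is $K$-additive, then $\mu=\lim\E Z(0,n)/n$ and $\Sigma(Z)=\lim\Cov(Z(0,n))/n$ exist, and $(Z(0,n)-n\mu)/\sqrt n\Rightarrow\mathcal N(0,\Sigma(Z))$. For every unit vector $v$ and every $n$,
\begin{equation}\label{eq:rate}
\Bigl|\sqrt{v^\top\Sigma(Z)v}-\sqrt{\Var(v^\top Z(0,n))/n}\Bigr|\le\frac{4K}{\sqrt n}.
\end{equation}
\end{lemma}

\begin{proof}
By Fekete's lemma, $\mu$ exists and $|\E Z(0,n)-n\mu|\le K$. So we may assume that $Z$ is centered. Cut $(0,T]$ into $q=\lceil T/n\rceil$ blocks, all but the last of length $n$, and bisect the family of blocks repeatedly. The bisections at depth $i$ produce at most $2^i$ errors. These are centered and independent, and each has norm at most $K$. Hence $Z(0,T)$ differs in mean square norm from the sum over the blocks by at most
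\[
K\sum_{0\le i<\lceil\log_2q\rceil}2^{i/2}\le4K\sqrt q .
\]
As $T\to\infty$, the vector $Z(0,T)/\sqrt T$ is therefore within $4K/\sqrt n+o(1)$ of a normalized sum of i.i.d.\ vectors with covariance $\Cov(Z(0,n))/n$. Since $n$ is arbitrary, all the claims follow.
\end{proof}

\subsection{Last passage percolation on the ring}
Let $\mathcal I_k$ be the family of $k$-element subsets of $[N]$. For $K,I\in\mathcal I_k$ put
\[
d(K,I)=\max_{0\le x\le N}\bigl(|I\cap[x]|-|K\cap[x]|\bigr).
\]
This function satisfies the triangle inequality. It vanishes exactly when $K\le I$, meaning that the $r$-th smallest element of $K$ is at most that of $I$ for every $r$.

A \emph{move} replaces an element $i$ of a set by $i+1$ modulo $N$, provided the latter is not in the set. The least number of moves leading from $K$ to $I$ is
\begin{equation}\label{eq:delta}
\delta(K,I)=N\,d(K,I)+\sum_{i\in I}i-\sum_{i\in K}i .
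\end{equation}
Indeed, if the bond $(N,1)$ is crossed $q$ times, then the bond $(x,x+1)$ is crossed $q+|K\cap[x]|-|I\cap[x]|$ times, so $q\ge d(K,I)$. Equality is attained, because some bond with the largest number of outstanding crossings can always be crossed.

A \emph{path} on $[s,t]$ consists of times $s=t_0\le\dots\le t_q=t$ and sets $I_1,\dots,I_q\in\mathcal I_k$. For a c\`adl\`ag function $f$ with values in $\R^N$, define
\[
G_k(f;s,t)=\sup_{\text{paths}}\Bigl\{\sum_{r=1}^q\sum_{i\in I_r}\bigl(f_i(t_r)-f_i(t_{r-1})\bigr)-\sum_{r=2}^q\delta(I_{r-1},I_r)\Bigr\}
\]
and $G=(G_1,\dots,G_N)$. We call the two sums the \emph{reward} and the \emph{cost} of the path. Cutting and joining paths gives, for $s\le u\le t$,
\begin{equation}\label{eq:Gadd}
0\le G_k(f;s,u)+G_k(f;u,t)-G_k(f;s,t)\le\max\delta .
\end{equation}

Let $\xi_1,\xi_2,\dots$ be i.i.d.\ centered vectors in $\R^N$ with $\E|\xi_1|^p<\infty$ for some $p>2$. Let $W$ be a Brownian motion with the same covariance, and for $L\ge1$ put
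\begin{equation}\label{eq:fL}
f^L(s)=\frac1L\sum_{u\le sL^2}\xi_u .
\end{equation}

\begin{lemma}\label{lem:donsker}
Fix $t>0$ and $p'<p$. The map $G(\,\cdot\,;0,t)$ is continuous in the uniform norm at every continuous function, and $G(f^L;0,t)\Rightarrow G(W;0,t)$ as $L\to\infty$. The $p'$-th moments of $G(f^L;0,s)$ and $G(W;0,s)$ are bounded uniformly in $L\ge1$ and $s\le t$.
\end{lemma}

\begin{proof}
Suppose that $[0,t]$ is a union of $\nu$ intervals on which every coordinate of $f$ oscillates by at most $1/(2N)$. A path of cost $h$ changes its set at most $h$ times, so its reward is at most $(h+\nu)/2$. A constant path has reward at least $-\nu/2$. Thus only paths with $h\le2\nu$ matter, and $G$ is Lipschitz near any continuous function. Donsker's theorem gives the weak convergence.

Let $\tau_0=0$, and let $\tau_{r+1}$ be the first time after $\tau_r$ at which some coordinate of $f^L$ differs from its value at $\tau_r$ by more than $1/(4N)$. Let $\nu$ be the number of $r\ge0$ with $\tau_r\le t$, and let $\Theta$ be the size of the largest jump of $f^L$ on $[0,t]$. The same count gives $|G_k(f^L;0,s)|\le\nu(1/2+N\Theta)$. The increments of $(\tau_r)$ are i.i.d., and by Kolmogorov's inequality $\PP(\tau_1>t_0)\ge1/2$ for some $t_0>0$ independent of $L$. So every moment of $\nu$ is bounded uniformly in $L$. Since $\E\Theta^p\le tL^{2-p}\E|\xi_1|^p$, H\"older's inequality gives the bound. For $W$ the argument applies with $\Theta=0$.
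\end{proof}

By \eqref{eq:Gadd} and the two lemmas, $\Sigma[W]=\lim_{t\to\infty}\Cov(G(W;0,t))/t$ exists. For a standard Brownian motion $B$ in $\R^N$ we write
\[
\Sigma=\Sigma[B].
\]
A change of time shows that $\Sigma[cW]=c^2\Sigma[W]$ for $c>0$.

\begin{lemma}\label{lem:transfer}
Let $Z^L$ be $CL$-additive processes. Suppose that for every $t>0$ the vectors $Z^L(0,\lfloor tL^2\rfloor)/L$ converge to $G(W;0,t)$ in law as $L\to\infty$, with a bounded moment of some order greater than $2$. Then $\Sigma(Z^L)\to\Sigma[W]$.
\end{lemma}

\begin{proof}
Use \eqref{eq:rate} with $n=\lfloor tL^2\rfloor$. Let $L\to\infty$, and then $t\to\infty$.
\end{proof}

\subsection{Rectangular tableaux}\label{sec:tab}
We refer to \cite{Fulton} for insertion and Knuth equivalence $\equiv$. All tableaux are semistandard with entries in $[N]$. A tableau is identified with its column word, in which the columns are read from left to right, each in decreasing order. Columns of height $k$ are identified with elements of $\mathcal I_k$. We write $b(r,s)$ for the entry of $b$ in row $r$ and column $s$.

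For a word $u=u_1\cdots u_n$, let $g_k(u)$ be the number of boxes in the first $k$ rows of the tableau equivalent to $u$. By Greene's theorem, this is the largest size of a union of $k$ weakly increasing subsequences. Equivalently (compare \cite{JK}),
\begin{equation}\label{eq:greene}
g_k(u)=\max\Bigl\{\sum_{t=1}^n\ind_{u_t\in K_t}:\ K_1\le\dots\le K_n\text{ in }\mathcal I_k\Bigr\}.
\end{equation}
We call the $r$-th smallest element of $K_t$ the $r$-th \emph{walker}. Each walker collects a weakly increasing subsequence, and so at most one letter of any column. Conversely, extend $k$ weakly increasing subsequences to nondecreasing functions of $t$, and sort their values as $x_1(t)\le\dots\le x_k(t)$. The numbers $\min\{N-k+r,\max_{q\le r}(x_q(t)+r-q)\}$, $r\in[k]$, form a set $K_t$ that is nondecreasing in $t$ and contains all the $x_r(t)$.

Let $x$ and $y$ be rectangular tableaux with fewer than $N$ rows; a single letter is an example. Their \emph{energy} $H(x,y)$ is the number of boxes of the tableau equivalent to $xy$ that lie to the right of column $\ell$, where $\ell$ is the larger of the two widths. We use the following properties of the combinatorial $R$-matrix \cite{KKM,SW,Shimozono}; see also \cite[Section 2.1]{KLO}. Some of these references count the boxes below both rectangles, which gives a constant minus $H$.

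\begin{theorem}\label{thm:R}
\begin{enumerate}[(i)]
\item There is a unique pair $(\tilde y,\tilde x)$ of tableaux with the shapes of $y$ and $x$ such that $xy\equiv\tilde y\tilde x$. Hence the exchange $(x,y)\mapsto(\tilde y,\tilde x)$ is a bijection that preserves $H$, and it is the identity if the two shapes agree.
\item (Yang--Baxter equation.) The order of the shapes in a triple $(x,y,z)$ can be reversed by three exchanges of neighbors in two ways. Both ways lead to the same triple. The sum of the energies of the two exchanges that carry the leftmost factor to the right is the same for both.
\end{enumerate}
\end{theorem}

Let $\mathcal B_k^\ell$ be the set of rectangular tableaux with $k$ rows and $\ell$ columns. For $a\in\mathcal B_j^\ell$, $b\in\mathcal B_k^\ell$ and a letter $c$,
\begin{equation}\label{eq:H}
H(b,c)=\ind_{c\ge b(1,\ell)},\qquad H(a,b)=g_r(ab)-r\ell,\quad r=\min(j,k).
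\end{equation}
The first formula follows from row insertion. The second holds because the first $r$ rows of the product have length at least $\ell$ and the others have length at most $\ell$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Multiplying $m$ by a constant, we may assume that $\E\log|m|=0$. Put
\[
F_k(s,t)=\log\bigl\|{\wedge^k}(A_t\cdots A_{s+1})\bigr\|,\qquad F=(F_1,\dots,F_N).
\]
Then $Y_{n,k}=F_k(0,n)-F_{k-1}(0,n)$, with $F_0=0$. The theorem rests on three statements.

\begin{theorem}\label{thm:weak}
Under Assumption \ref{ass}, the process $F$ is $C\log(1/\eps)$-additive, and $\Sigma(F)\to\sigma^2\Sigma$ as $\eps\to0$.
\end{theorem}

Let $U$ be a Haar distributed $N\times N$ unitary matrix and $U_{j\times k}$ its upper left $j\times k$ corner. Let $\|\cdot\|_{\rm tr}$ denote the sum of the singular values.

\begin{theorem}\label{thm:haar}
For all $j,k\in[N]$ we have $\Sigma_{jk}=\E\|U_{j\times k}\|_{\rm tr}$.
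\end{theorem}

\begin{proposition}\label{prop:spec}
Let $M_{jk}=\E\|U_{j\times k}\|_{\rm tr}$, with $M_{0k}=M_{j0}=0$. Then $M_{jk}-M_{j-1,k}-M_{j,k-1}+M_{j-1,k-1}$ is the right-hand side of \eqref{eq:D}. The matrix with these entries is $(\Id+4\mathsf T)^{-1/2}$, and it has the eigenvalues and eigenvectors stated in Theorem \ref{thm:main}.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:weak}, Lemma \ref{lem:add} applies to $F$. This gives the claims at fixed $\eps$, and $D^\eps$ is the matrix of mixed differences of $\Sigma(F)$. By Theorems \ref{thm:weak} and \ref{thm:haar}, $\Sigma(F)\to\sigma^2M$. Proposition \ref{prop:spec} identifies the mixed differences of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:weak}}\label{sec:weak}
Let $L=\log(1/\eps)$, and define $f^L$ by \eqref{eq:fL} with $\xi_u=(\log|m_{u,i}|)_{i\in[N]}$, so that $W=\sigma B$. By Lemmas \ref{lem:donsker} and \ref{lem:transfer}, it suffices to prove Lemmas \ref{lem:Fadd} and \ref{lem:Flim} below. Both are immediate for the coordinate
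\[
F_N(s,t)=\sum_{s<u\le t}\ \sum_{i=1}^N\log|m_{u,i}|+(t-s)\log\bigl(1-(-\eps)^N\bigr),
\]
so we fix $k<N$.

In the standard basis of $\wedge^k\R^N$, indexed by $\mathcal I_k$,
\[
\mathsf X(s,t):={\wedge^k}(A_t\cdots A_{s+1})=\mathsf Q\mathsf M_t\cdots\mathsf Q\mathsf M_{s+1}.
\]
Here $\mathsf M_t$ is diagonal with entries $\prod_{i\in I}m_{t,i}$, and $\mathsf Q=\wedge^k(\Id+\eps S)$ satisfies $\|\mathsf Q^{\pm1}\|\le C$. A nonzero entry $\mathsf Q(I,K)$ equals $\pm\eps^h$, where $I$ is obtained from $K$ by letting $h$ elements hop to the right simultaneously. (These elements are determined by $K$ and $I$, because $k<N$.) We have $h\ge\delta(K,I)$. Moreover, $\mathsf Q(I,I)=1$, and $\mathsf Q(I,K)=\pm\eps$ if $\delta(K,I)=1$.

The entries of $\mathsf X(0,n)$ are thus signed sums over sequences of sets, which we call \emph{histories}. At most $(Nn)^h$ histories start at a given set and make $h$ hops in total. We first control the cancellations in these sums.

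\begin{lemma}\label{lem:cancel}
Let $n_0=1+\max\delta$ and $\mathsf W=\mathsf M_{n_0}\mathsf Q\mathsf M_{n_0-1}\cdots\mathsf Q\mathsf M_1$. For all vectors $u,v$ and all $I,K\in\mathcal I_k$ there is a random variable $\zeta\ge0$ with $\|\zeta\|_2\le C$ such that
\[
|u^\top\mathsf Wv|\ge e^{-\zeta}\,\eps^{\delta(K,I)}\,|u(I)|\,|v(K)| .
\]
\end{lemma}

\begin{proof}
We claim that for real $x,y$, not both zero,
\begin{equation}\label{eq:anti}
\Bigl\|\log^+\frac{\max(|x|,|y|)}{|xm+y|}\Bigr\|_2\le C .
\end{equation}
Since $m$ has a bounded density, $\|\log^-|m+z|\|_2\le C$ for all real $z$. This covers the case $|x|\ge|y|$. Otherwise put $z=x/y$. On the event $|1+zm|<1/2$ we have $|z|>1/(2|m|)$, so $|1+zm|\ge|m+1/z|/(2|m|)$. This proves \eqref{eq:anti}.

Let $P$ be a polynomial in $q$ independent copies of $m$, of degree at most one in each, and let $c$ be one of its coefficients. Write $P=m_qP_1+P_0$ and apply \eqref{eq:anti} conditionally on the other variables. By induction, $|P|\ge e^{-\zeta}|c|$ with $\|\zeta\|_2\le Cq$.

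Now $u^\top\mathsf Wv$ is such a polynomial in $Nn_0$ variables, and distinct histories give distinct monomials. Consider a history that goes from $K$ to $I$ by $\delta(K,I)$ moves, one at a time, and then rests. Its coefficient is $\pm\eps^{\delta(K,I)}u(I)v(K)$.
\end{proof}

\begin{lemma}\label{lem:Fadd}
The process $F_k$ is $CL$-additive.
\end{lemma}

\begin{proof}
Submultiplicativity gives $F_k(0,t)\le F_k(0,s)+F_k(s,t)$. If $t-s\le n_0$, the variables $\log\|\mathsf X(s,t)^{\pm1}\|$ have bounded second moments, which gives the reverse bound. If $t-s>n_0$, write
\[
\mathsf X(0,t)=\bigl(\mathsf X(s+n_0,t)\,\mathsf Q\bigr)\,\mathsf W'\,\mathsf X(0,s).
\]
The three factors are independent, and $\mathsf W'$ is a copy of $\mathsf W$. Apply Lemma \ref{lem:cancel} to the row of the first factor and the column of the last factor that contain their largest entries. This gives
\[
F_k(0,t)\ge F_k(0,s)+F_k(s+n_0,t)-CL-\zeta .
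\]
Finally, $F_k(s+n_0,t)\ge F_k(s,t)-F_k(s,s+n_0)$.
\end{proof}

The same argument shows that $\|\log\|\mathsf X(0,n)v\|-F_k(0,n)\|_2\le CL$ for every unit vector $v$. So the Gram--Schmidt exponents used in \cite{KP} also have diffusion matrix $D^\eps$.

\begin{lemma}\label{lem:Flim}
Fix $t>0$ and let $n=\lfloor tL^2\rfloor$. As $\eps\to0$, we have $F_k(0,n)/L-G_k(f^L;0,t)\to0$ in probability, and $F_k(0,n)/L$ has a bounded moment of every order $p'<p$.
\end{lemma}

\begin{proof}
We omit the interval $[0,t]$ from the notation. A history with $h$ hops defines a path of cost at most $h$. If this path has reward $R$ in $f^L$, the history contributes $\pm e^{L(R-h)}$. Let $\kappa=\log(2Nn)/L$, which tends to zero. Since $\sum_{h\ge0}(Nn)^he^{-\kappa Lh}=2$,
\[
\frac{F_k(0,n)}L\le(1-\kappa)\,G_k\Bigl(\frac{f^L}{1-\kappa}\Bigr)+\frac CL .
\]
By Lemma \ref{lem:donsker}, the right-hand side is $G_k(f^L)+o_{\PP}(1)$. For $\kappa\le1/2$ it is also at most $G_k(2f^L)/2+C$. Together with $F_k\ge(k/N)F_N$, this gives the moment bound.

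For the lower bound, fix $q$ and sets $I_1,\dots,I_q$. Separating the $n_0$ time steps that follow each of the times $\lfloor rn/q\rfloor$, $0<r<q$, write
\[
\mathsf X(0,n)=\mathsf B_q\mathsf W_{q-1}\mathsf B_{q-1}\cdots\mathsf W_1\mathsf B_1 .
\]
The factors are independent, and each $\mathsf W_r$ is a copy of $\mathsf W$. Apply Lemma \ref{lem:cancel} to $\mathsf W_r$, taking for $u$ the row $I_{r+1}$ of $\mathsf B_{r+1}$ and for $v$ the column $I_1$ of $\mathsf B_r\mathsf W_{r-1}\cdots\mathsf B_1$, with $I=I_{r+1}$ and $K=I_r$. Chaining these $q-1$ inequalities, we get
\begin{equation}\label{eq:chain}
F_k(0,n)\ge\sum_{r=1}^q\log|\mathsf B_r(I_r,I_r)|-L\sum_{r=2}^q\delta(I_{r-1},I_r)-O_{\PP}(1).
\end{equation}

Let $E_q$ be the event that every coordinate of $f^L$ oscillates by at most $1/(8N)$ on every subinterval of $[0,t]$ of length at most $2t/q$. On $E_q$, the resting history contributes $\pm e^{LR_r}$ to $\mathsf B_r(I_r,I_r)$, with $|R_r|\ge0$ at most $1/8$. All other histories together contribute at most
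\[
\sum_{h\ge1}(Nn)^he^{L((h+1)/8-h)}=o(e^{-L/8})
\]
in absolute value. Hence $\log|\mathsf B_r(I_r,I_r)|=LR_r+o(1)$. Moreover, $R_r$ differs by $O_{\PP}(1/L)$ from the reward of $I_r$ on $[(r-1)t/q,rt/q]$.

Let $G_k^{[q]}$ be defined like $G_k$, but with the times fixed at $t_r=rt/q$. Maximizing \eqref{eq:chain} over the finitely many choices of sets gives $F_k(0,n)/L\ge G^{[q]}_k(f^L)-o_{\PP}(1)$ on $E_q$. As $q\to\infty$, we have $\liminf_{L}\PP(E_q)\to1$, and $G_k^{[q]}(f)\to G_k(f)$ for every continuous $f$. Since $(G_k-G_k^{[q]})(f^L)\Rightarrow(G_k-G_k^{[q]})(W)$, the lower bound follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:haar}}\label{sec:GK}
Let $\bar B$ be the average of the coordinates of $B$, and let $B^\circ=B-(\bar B,\dots,\bar B)$. These processes are independent, and $G_k(B;0,t)=G_k(B^\circ;0,t)+k\bar B(t)$. Therefore
\[
\Sigma_{jk}=\Sigma[B^\circ]_{jk}+\frac{jk}N .
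\]
Since $G_N(B^\circ;0,t)=0$, we get $\Sigma_{jN}=j=\|U_{j\times N}\|_{\rm tr}$. From now on $j,k<N$.

We approximate $B^\circ$ by a random word. Let $w_1,w_2,\dots$ be independent uniform letters in $[N]$. For an integer $\ell\ge N$ put $L=\ell/N$ and
\[
\Gamma_k(s,t)=\max_{I_{s+1},\dots,I_t\in\mathcal I_k}\Bigl\{\sum_{u=s+1}^t\ind_{w_u\in I_u}-L\sum_{u=s+1}^{t-1}\delta(I_u,I_{u+1})\Bigr\}.
\]
The process $\Gamma=(\Gamma_k)_k$ is $CL$-additive. Take $\xi_u=(\ind_{w_u=i}-1/N)_{i\in[N]}$ in \eqref{eq:fL}, so that $W=B^\circ/\sqrt N$. Then $\Gamma_k(0,n)-kn/N=LG_k(f^L;0,t)$ for $n=\lfloor tL^2\rfloor$. Lemmas \ref{lem:donsker} and \ref{lem:transfer} give
\begin{equation}\label{eq:word}
\lim_{\ell\to\infty}N\,\Sigma(\Gamma)_{jk}=\Sigma_{jk}-\frac{jk}N .
\end{equation}

A \emph{carrier} driven by $w$ is a sequence $b_0,b_1,\dots$ in $\mathcal B_k^\ell$ determined from $b_0$ by the exchanges $b_{t-1}w_t\equiv w'_tb_t$. We call $w'$ its \emph{output}. The next lemma says that a carrier computes $\Gamma_k$. Related links between energies and paths on a cylinder appear in \cite{Frieden,LPS}.

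\begin{lemma}\label{lem:carrier}
For every $b_0\in\mathcal B_k^\ell$, every word $w$ and every $n$,
\[
\Bigl|\Gamma_k(0,n)-\sum_{t=1}^nH(b_{t-1},w_t)\Bigr|\le C\ell .
\]
\end{lemma}

\begin{proof}
For $b\in\mathcal B_k^\ell$, let $\phi_b(K)\in[0,k\ell]$ be the maximum in \eqref{eq:greene} for the word $b$, restricted to chains with all $K_t\le K$. We shall prove that if $bc\equiv\tilde c\,\tilde b$ is the exchange with a letter $c$, then
\begin{equation}\label{eq:bellman}
H(b,c)+\phi_{\tilde b}(I)=\max_{K\in\mathcal I_k}\bigl\{\phi_b(K)+\ind_{c\in K}-\ell\,d(K,I)\bigr\}.
\end{equation}
The lemma follows by iterating \eqref{eq:bellman}, because by \eqref{eq:delta} the costs $L\delta$ and $\ell d$ differ by a telescoping term.

We first show that
\begin{equation}\label{eq:lip}
\phi_b(I)\ge\phi_b(K)-\ell\,d(K,I).
\end{equation}
Let $q=d(K,I)$, and take an optimal chain for $\phi_b(K)$. Remove the $q$ largest elements of each $K_t$, and then add the $q$ smallest elements of the complement. At most $q\ell$ letters are lost. The new sets satisfy $|K'_t\cap[x]|=\min\{x,k,q+|K_t\cap[x]|\}$, so they form a chain below $I$. This proves \eqref{eq:lip}.

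Next, let $a\in\mathcal B_k^\ell$ have columns $C_1,\dots,C_\ell$. For any $x$, walkers that start from $K$ collect at most $|K\cap[x]|$ letters of $C_s\cap[x]$. So they collect at most $k-d(K,C_s)$ letters of $C_s$. By \eqref{eq:greene} and \eqref{eq:H},
\begin{equation}\label{eq:upper}
H(b,a)\le\max_K\Bigl\{\phi_b(K)-\sum_{s=1}^\ell d(K,C_s)\Bigr\}.
\end{equation}
Let $I^\ell$ be the tableau with all columns equal to $I$. Then $H(b,I^\ell)=\phi_b(I)$. Indeed, \eqref{eq:lip} and \eqref{eq:upper} give one inequality, and walkers resting at $I$ give the other.

Write $cI^\ell\equiv a'c'$ and apply Theorem \ref{thm:R}(ii) to the triple $(b,c,I^\ell)$. The exchange of $b$ with $a'$ is the identity, and $H(a',c')=H(c,I^\ell)$. So the left-hand side of \eqref{eq:bellman} is
\[
\psi(I):=H(b,c)+H(\tilde b,I^\ell)=H(b,a')+H(c,I^\ell).
\]
We claim that, for some set $J$ containing $c$,
\begin{equation}\label{eq:two}
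\phi_b(I)+\ind_{c\in I}\le\psi(I)\le\max\bigl\{\phi_b(I),\ \phi_b(J)+1-\ell\,d(J,I)\bigr\}.
\end{equation}

\emph{Case 1: $c\le\max I$.} Let $i$ be the least element of $I$ with $i\ge c$, and let $J=(I\setminus\{i\})\cup\{c\}$. Then $J\le I$. Column insertion of $c$ gives $cI^\ell\equiv JI^{\ell-1}i$. Thus $a'=JI^{\ell-1}$ and $H(c,I^\ell)=1$. Walkers resting at $I$ miss $\ind_{c\notin I}$ letters of $a'$, which gives the lower bound. For the upper bound use \eqref{eq:upper} for $a'$, and note that $d(K,J)\ge d(K,I)$. By \eqref{eq:lip}, the term of $K$ is at most $\phi_b(J)$ if equality holds, and at most $\phi_b(I)-1$ otherwise.

\emph{Case 2: $c>\max I$.} Let $i=\min I$ and $J=(I\setminus\{i\})\cup\{c\}$. Then $I\le J$ and $d(J,I)=1$. Row insertion of $i$ gives $I^{\ell-1}Ji\equiv cI^\ell$. Thus $a'=I^{\ell-1}J$ and $H(c,I^\ell)=0$. Walkers that rest at $I$ and then pass to $J$ collect all of $a'$, which gives the lower bound. Now $d(K,I)-d(K,J)$ is $0$ or $1$. The term of $K$ in \eqref{eq:upper} is accordingly at most $\phi_b(I)$ or $\phi_b(J)+1-\ell$.

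This proves \eqref{eq:two}. Its upper bound gives the inequality $\le$ in \eqref{eq:bellman}. Its lower bound, applied to $K$, and \eqref{eq:lip} for $\tilde b$ give the inequality $\ge$.
\end{proof}

Let $a\in\mathcal B_j^\ell$ and $b\in\mathcal B_k^\ell$ be independent and uniform. Put
\[
h_\ell=\E H(a,b),\qquad r=\min(j,k).
\]
We now express the long-time covariance through the static quantity $h_\ell$.

\begin{lemma}\label{lem:GK}
As $\ell\to\infty$,
\[
N\,\Sigma(\Gamma)_{jk}=r-\frac{jk}N+\bigl(1+O(1/\ell)\bigr)(h_\ell-h_{\ell-1}-r)+O(1/\ell).
\]
\end{lemma}

\begin{proof}
Take $(a_0,b_0)=(a,b)$ independent of $w$. Let $(b_t)$ be the carrier driven by $w$, and let $(a_t)$ be the carrier driven by its output $w'$. Exchanges are bijections, so $a_0,w'_1,\dots,w'_t,b_t,w_{t+1}$ are independent and uniform. The same is then true of $a_t,b_t,w_{t+1}$.

Write $a_tb_t\equiv\tilde b_t\tilde a_t$, and put
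\begin{gather*}
H_t=H(a_t,b_t),\qquad e_t=H(b_{t-1},w_t),\\
\tilde e_t=H(\tilde a_{t-1},w_t),\qquad e'_t=H(a_{t-1},w'_t).
\end{gather*}
Apply Theorem \ref{thm:R}(ii) to $(a_{t-1},b_{t-1},w_t)$. It shows that $(\tilde a_t)$ is a carrier in $\mathcal B_j^\ell$ driven by $w$ itself, and that
\begin{equation}\label{eq:cocycle}
\tilde e_t=e'_t+H_t-H_{t-1}.
\end{equation}
By Lemma \ref{lem:carrier} and stationarity,
\begin{multline*}
\Sigma(\Gamma)_{jk}=\Cov(\tilde e_1,e_1)\\
+\lim_{n\to\infty}\frac1n\sum_{t=1}^{n-1}\Bigl[\Cov\Bigl(\sum_{u\le t}\tilde e_u,\,e_{t+1}\Bigr)+\Cov\Bigl(\sum_{u\le t}e_u,\,\tilde e_{t+1}\Bigr)\Bigr].
\end{multline*}

The sum $e'_1+\dots+e'_t$ is a function of $a_0,w'_1,\dots,w'_t$, so it is independent of $e_{t+1}$. By \eqref{eq:cocycle}, the first covariance in the brackets is therefore $\Cov(H_t-H_0,e_{t+1})$. The terms with $H_0$ have a bounded sum, by Lemma \ref{lem:carrier} and the independence of $H_0$ and $\Gamma_k(0,n)$. By \eqref{eq:H},
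\[
\Cov(H_t,e_{t+1})=\frac1N\Cov\bigl(H(a,b),\,N+1-b(1,\ell)\bigr).
\]

The pair $(\tilde b_0,\tilde a_0)$ is also uniform, and its exchange is $(a_0,b_0)$. The same construction started from this pair thus yields the same two carriers driven by $w$, with their roles interchanged. So the second covariance in the brackets contributes $N^{-1}\Cov(H(b,a),N+1-a(1,\ell))$. Reversing a word and replacing each letter $c$ by $N+1-c$ preserves $g_r$, and acts on rectangular tableaux as a half turn with complemented entries. Hence this contribution equals $N^{-1}\Cov(H(a,b),a(j,1))$. Altogether,
\begin{equation}\label{eq:GK}
N\,\Sigma(\Gamma)_{jk}=N\Cov(\tilde e_1,e_1)+\Cov\bigl(H(a,b),\,x+y\bigr),
\end{equation}
where $x=N-k+1-b(1,\ell)$ and $y=a(j,1)-j$ are integers in $[0,N]$.

We now let $\ell\to\infty$. For $q\in[k]$ and $s\in[N-k]$, let $\pi_{q,s}$ be the number of entries in row $q$ of $b$ that are less than $q+s$. This identifies $\mathcal B_k^\ell$ with the arrays with entries in $\{0,\dots,\ell\}$ that are nondecreasing in $s$ and nonincreasing in $q$. There are at least $\ell^{k(N-k)}/C$ of them. The event $x\ge1$ forces $\pi_{1,N-k}=\ell$, and the event $x\ge2$ also forces $\pi_{1,N-k-1}=\ell$. So $\PP(x\ge1)=O(1/\ell)$ and $\PP(x\ge2)=O(1/\ell^2)$. By symmetry the same bounds hold for $y$.

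Since $b_0$ and $\tilde a_0$ are uniform, with probability $1-O(1/\ell)$ we have $e_1=\ind_{w_1>N-k}$ and $\tilde e_1=\ind_{w_1>N-j}$. So the first term in \eqref{eq:GK} is $r-jk/N+O(1/\ell)$.

Let $\Omega=\{x=y=0\}$. Outside an event of probability $O(1/\ell^2)$ we have $x+y=1-\ind_\Omega$. Since $0\le H(a,b)\le N\ell$, the second term in \eqref{eq:GK} is
\[
\PP(\Omega)\bigl(h_\ell-\E[H(a,b)\mid\Omega]\bigr)+O(1/\ell).
\]
The event $\Omega$ says that the first column of $a$ is $\{1,\dots,j\}$ and the last column of $b$ is $\{N-k+1,\dots,N\}$. Given $\Omega$, deleting these columns leaves independent uniform tableaux of width $\ell-1$. By \eqref{eq:greene}, the deletion lowers $g_r(ab)$ by exactly $2r$. So \eqref{eq:H} gives $\E[H(a,b)\mid\Omega]=h_{\ell-1}+r$.
\end{proof}

The last lemma is an instance of the semiclassical limit of tensor products \cite{Heckman}.

\begin{lemma}\label{lem:classical}
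We have $\lim_{\ell\to\infty}h_\ell/\ell=\E\|U_{j\times k}\|_{\rm tr}$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the shape of $ab$, and let $\chi_\lambda=s_\lambda/s_\lambda(1^N)$ be the normalized Schur polynomial in $N$ variables. By the Littlewood--Richardson rule, $\E\chi_\lambda=\chi_{(\ell^j)}\chi_{(\ell^k)}$. The formulas of Weyl and Harish-Chandra show that for fixed $\theta\in\R^N$, uniformly in $\lambda_1\le2\ell$,
\[
\chi_\lambda(e^{\mathrm i\theta/\ell})=\int\exp\bigl(\mathrm i\tr(\diag(\theta)\,U\diag(\lambda/\ell)\,U^*)\bigr)\,dU+o(1).
\]
By L\'evy's continuity theorem, $U\diag(\lambda/\ell)U^*$, with $U$ independent of $\lambda$, converges in law to $P+P'$. Here $P$ and $P'$ are independent uniform orthogonal projections of $\mathbb C^N$ of ranks $j$ and $k$.

Write $P+P'=VV^*$, where the columns of $V$ are orthonormal bases of the two ranges. Then $V^*V$ has identity matrices as diagonal blocks, and its off-diagonal block has singular values $s_1,\dots,s_r$ distributed as those of $U_{j\times k}$. So the $r$ largest eigenvalues of $P+P'$ are $1+s_1,\dots,1+s_r$. By \eqref{eq:H}, the bounded variables $H(a,b)/\ell=\sum_{i\le r}(\lambda_i/\ell-1)$ converge in law to $\|U_{j\times k}\|_{\rm tr}$.
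\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:haar}]
By \eqref{eq:word} and Lemma \ref{lem:GK}, $h_\ell-h_{\ell-1}\to\Sigma_{jk}$. Hence $h_\ell/\ell\to\Sigma_{jk}$, and Lemma \ref{lem:classical} identifies this limit.
\end{proof}

\subsection{Proof of Proposition \ref{prop:spec}}\label{sec:spec}
Let $(z)_r=z(z+1)\cdots(z+r-1)$, and let $c^{z}_r=(z)_r/r!$ be the coefficient of $u^r$ in $(1-u)^{-z}$, with $c^z_r=0$ for $r<0$. We claim that for $\operatorname{Re}z>0$,
\begin{equation}\label{eq:moments}
\E\tr\bigl(U_{j\times k}U_{j\times k}^*\bigr)^z=\sum_{i=1}^Nc^{1+z}_{j-i}\,c^{1+z}_{k-i}\,\frac{c^{1-z}_{i-1}}{c^{1+z}_{N-i}} .
\end{equation}
These are moments of the Jacobi ensemble. The hook expansion and the continuation in $z$ that we use are standard, see \cite{CMOS,DD}.

For a positive integer $z$, the $z$-th power sum equals $\sum_{r=0}^{z-1}(-1)^rs_{(z-r,1^r)}$. For partitions $\lambda$ with at most $N$ rows, Schur orthogonality and the hook content formula give
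\begin{gather*}
\E\,s_\lambda\bigl(U_{j\times k}U^*_{j\times k}\bigr)=\frac{s_\lambda(1^j)\,s_\lambda(1^k)}{s_\lambda(1^N)},\qquad
s_{(z-r,1^r)}(1^j)=\binom{z-1}r\,c^{1+z}_{j-r-1}.
\end{gather*}
Since $(-1)^r\binom{z-1}r=c_r^{1-z}$, we obtain \eqref{eq:moments} with $i=r+1$. The left-hand side of \eqref{eq:moments} is bounded and analytic in $\operatorname{Re}z>0$. The right-hand side is rational, with poles only at negative integers. So Carlson's theorem extends the identity to the half-plane.

Take $z=1/2$. We have $c^{1/2}_r=\alpha_r$, $c^{3/2}_r=(2r+1)\alpha_r$ and $c^{3/2}_r-c^{3/2}_{r-1}=\alpha_r$. Therefore the mixed differences of \eqref{eq:moments} form the matrix $D$ given by \eqref{eq:D}.

To diagonalize it, write $D=D_2D_1$, where
\[
(D_1v)(i)=\frac1{c^{3/2}_{N-i}}\sum_{k=1}^N\alpha_{k-i}\,v(k),\qquad
(D_2v)(j)=\sum_{i=1}^N\alpha_{j-i}\,\alpha_{i-1}\,v(i).
\]
Multiplying generating functions, we find for $0\le r\le N-1$ that
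\begin{align*}
\sum_k\alpha_{k-i}\binom{N-k}r&=c^{r+3/2}_{N-i-r}=c^{3/2}_{N-i}\,\frac{r!}{(3/2)_r}\binom{N-i}r,\\
\sum_i\alpha_{j-i}\,\alpha_{i-1}\binom{i-1}r&=\frac{(1/2)_r}{r!}\binom{j-1}r .
\end{align*}
Thus $D$ maps polynomials of degree $r$ to polynomials of degree $r$, and it multiplies the leading coefficient by $(1/2)_r/(3/2)_r=1/(2r+1)$. Since $D$ is symmetric, the orthogonal polynomial of degree $r$ is an eigenvector with this eigenvalue.

The symmetric matrix $\mathsf T$ acts by
\[
(\mathsf Tv)(k)=k(N-k)(v_k-v_{k+1})+(k-1)(N-k+1)(v_k-v_{k-1}).
\]
It also preserves the polynomials of degree at most $r$, and it multiplies the coefficient of $k^r$ by $r(r+1)$. So it has the same eigenvectors. As $1+4r(r+1)=(2r+1)^2$, we conclude that $D=(\Id+4\mathsf T)^{-1/2}$.\qed

\appendix
\section{Asymptotics of the diffusion matrix}\label{app}

\begin{proof}[Proof of Corollary \ref{cor}]
Implied constants depend only on $\eta$, $x$ and $y$. By Stirling's formula and \eqref{eq:alpha},
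\begin{equation}\label{eq:stirling}
\alpha_r=\frac{1+O\bigl(\frac1{r+1}\bigr)}{\sqrt{\pi(r+1)}},\qquad
\omega_i=\frac{1+O\bigl(\frac1i+\frac1{N+1-i}\bigr)}{2\sqrt{i(N+1-i)}} .
\end{equation}

(i) The terms of \eqref{eq:D} with $i\le j/2$ add up to $O(1/N)$. In the other terms put $r=j-i$. Then
\[
\omega_{j-r}=\frac1{2\sqrt{j(N-j)}}+O\Bigl(\frac{r+1}{N^2}\Bigr),
\]
and the errors contribute $O(1/N)$, because $\alpha_r\alpha_{r+k-j}=O(1/(r+1))$. The first claim now follows from
\[
\sum_{r<j/2}\alpha_r\alpha_{r+k-j}=\frac1\pi\log\frac N{k-j+1}+O(1).
\]
For $k=\lfloor N/2\rfloor$ write
\[
ND_{kk}=\sum_{r<k}\alpha_r^2+\sum_{r<k}\alpha_r^2\,(N\omega_{k-r}-1).
\]
The first sum is a Landau constant and equals $\pi^{-1}(\log(16k)+\gamma_E)+o(1)$, see \cite{Watson}. By \eqref{eq:stirling} and dominated convergence, the second sum tends to
\[
\frac1\pi\int_0^1\Bigl(\frac1{\sqrt{1-u^2}}-1\Bigr)\frac{du}u=\frac{\log2}\pi .
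\]

(ii) By \eqref{eq:stirling}, the terms with $\theta N\le i\le j-\theta N$ form a Riemann sum for the integral over $[\theta,x-\theta]$. The other terms contribute $O(\sqrt\theta)$ to $ND_{jk}$. Let $\theta\to0$.

(iii) By \eqref{eq:D},
\[
D_{kk}-2D_{k,k+1}+D_{k+1,k+1}=\sum_{r=0}^{k}(\alpha_r-\alpha_{r-1})^2\,\omega_{k+1-r}.
\]
The numbers $\alpha_r-\alpha_{r-1}=O((r+1)^{-3/2})$ are the Taylor coefficients of $(1-u)^{1/2}$. By Parseval's identity their squares add up to $4/\pi$. The terms with $r>k/2$ contribute $O(N^{-3})$. For $r\le k/2$ the factor $N\omega_{k+1-r}$ is bounded, and for fixed $r$ it tends to $1/(2\sqrt{x(1-x)})$.

(iv) For fixed $i$ we have $\sqrt N\,\omega_i\to\sqrt\pi\,\alpha_{i-1}/2$.
\end{proof}

\end{document}
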